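\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,titlesec}
\titleformat{\section}{\large\bfseries\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.5em}{}[.\ ]
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{0.4em}{}[.\ ]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
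\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\FF}{\mathbb F}
\newcommand{\nS}{\nabla_{\Sigma}}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{\bf Well-posedness for Compressible--Incompressible Euler Interfaces with Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Abstract}:\quad
We prove local well-posedness, in the class of smooth solutions, for an inviscid compressible gas and an inviscid incompressible liquid separated by an interface with surface tension. The result holds in every dimension $d\geq2$, for closed interfaces of any topology, and for general equations of state. Both phases may carry vorticity, the liquid may be inhomogeneous, and the slip velocity is arbitrary. We also justify the model. Each smooth solution on $[0,T]$ is the limit, on all of $[0,T]$, of compressible vortex sheets in which the sound speed of the liquid alone tends to infinity, with a full expansion in the square of the Mach number. To our knowledge, existence for this coupling and the limit were known only in one space dimension. The main step is a tame estimate for the linearized problem that is uniform in the compressibility of the liquid.

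\medskip
\noindent{\bf Keywords}:\quad Euler equations, gas--liquid interface, surface tension, incompressible limit, well-posedness

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}:\quad 35Q31, 35R35, 76B45, 76N10, 76T10

\tableofcontents
}

\section{Introduction}

This paper concerns the motion of a capillary interface between a gas and a liquid, both inviscid. Let $\Omega\subset\mathbb R^d$, $d\geq2$, be a bounded connected open set with smooth boundary. At time $t$, a nonempty compact hypersurface $\Sigma(t)\subset\Omega$ without boundary has the gas region $\Omega^+(t)$ on one side and the liquid region $\Omega^-(t)$ on the other. These sets need not be connected, so drops and bubbles are both allowed. In each region the density $\rho$, velocity $v$, pressure $p$, and entropy $S$ satisfy the Euler equations
\begin{equation}\label{Euler}
\p_t\rho+\dv(\rho v)=0,\qquad \rho(\p_t+v\cdot\nabla)v+\nabla p=\rho\mathbf g,\qquad(\p_t+v\cdot\nabla)S=0,
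\end{equation}
with constant gravity $\mathbf g\in\mathbb R^d$. The equations of state are
\begin{equation}\label{EOS}
\rho=R^+(p,S)\quad\text{in }\Omega^+(t),\qquad\rho=R^-(\eps^2p,S)\quad\text{in }\Omega^-(t),
\end{equation}
where $R^\pm$ are smooth functions on open sets $\mathcal O^\pm\subset\mathbb R^2$ with $R^\pm>0$ and $\p_1R^\pm>0$. The parameter $\eps\in[0,1]$ is the Mach number of the liquid.

Our main interest is the case $\eps=0$. The liquid density $R^-(0,S)$ is then transported by the flow, so that
\begin{equation}\label{div}
\dv v=0\qquad\text{in }\Omega^-(t),
\end{equation}
and the liquid obeys the incompressible Euler equations while the gas remains compressible. The choice $R^-(p,S)=e^{p+S}$ shows that any positive liquid density is allowed.

The boundary conditions are
\begin{subequations}\label{BC}
\begin{alignat}{2}
&V_\Sigma=v^+\cdot n=v^-\cdot n&\qquad&\text{on }\Sigma(t),\label{BCa}\\
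&p^--p^+=\sigma\mathcal H&&\text{on }\Sigma(t),\label{BCb}\\
&v\cdot n=0&&\text{on }\p\Omega.\label{BCc}
\end{alignat}
\end{subequations}
Here $n$ is the unit normal, directed into the gas on $\Sigma(t)$, $V_\Sigma$ is the normal velocity of the interface, $\mathcal H=\dv_{\Sigma(t)}n$ is the sum of its principal curvatures, and $\sigma>0$ is a constant. Condition \eqref{BCa} forbids mass transfer but lets the phases slip, \eqref{BCb} is the Young--Laplace law, and \eqref{BCc} makes the wall impermeable. We prescribe smooth initial data
\begin{equation}\label{IC}
\Sigma(0)=\Sigma^0,\qquad(p,v,S)|_{t=0}=(p_0,v_0,S_0),
\end{equation}
with values in the domains of \eqref{EOS}. If $\eps=0$, then $p_0^-$ is omitted and $v_0^-$ satisfies \eqref{div}.

Vortex sheets with surface tension are well understood when the two phases are of the same type. For two incompressible fluids, local well-posedness is due to {\sc Ambrose--Masmoudi} \cite{AM} for irrotational flow, and to {\sc Cheng--Coutand--Shkoller} \cite{CCS} and {\sc Shatah--Zeng} \cite{SZ} in general. For two compressible fluids it was proved by {\sc Stevens} \cite{St}. {\sc Zhang} \cite{Z1,Z2} treated graph interfaces in compressible magnetohydrodynamics and justified the low Mach number limit. In \cite{Z1,Z2} the phases share one equation of state and one Mach number, so the limit is incompressible on both sides.

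For water and air one wants to remove the sound waves from the liquid only. The resulting model, \eqref{Euler}--\eqref{IC} with $\eps=0$, is widely used in computations; see {\sc Caiden--Fedkiw--Anderson} \cite{CFA} and {\sc Neusser--Schleper} \cite{NS}. {\sc Colombo--Guerra--Schleper} \cite{CGS} and {\sc Colombo--Guerra} \cite{CG} justified it in one space dimension, where the liquid moves rigidly and there is neither slip nor curvature. In higher dimensions, {\sc Denisova} \cite{De} solved the viscous problem, and {\sc Ji} \cite{Ji} studied free boundary regularity for steady planar irrotational flow. We know of no existence theorem for the time-dependent inviscid model with $d\geq2$, and of no justification of the corresponding limit. We prove both. No smallness, symmetry, irrotationality, or Rayleigh--Taylor sign condition is needed. We work with smooth solutions and do not seek optimal Sobolev regularity.

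The main difficulty is visible in the energy identity for the linearized problem. Let $P$ be the perturbation of the pressure and $\psi$ that of the interface. The slip produces the term
\[
\int_\Sigma P^+\,(v^--v^+)\cdot\nS\psi,
\]
while the energy controls $P^+$ only in $L^2(\Omega^+)$. After a spatial tangential differentiation, this term can be estimated through the ellipticity of \eqref{BCb}, as in the compressible theory \cite{St,Z1}. That argument is not available for pure time derivatives, and the energy contains only $\eps P^-$, so the highest time derivative of the liquid pressure is lost as $\eps\to0$. We therefore keep the slip term on the gas side and use the kinematic condition twice. What remains are products of tangential derivatives of the pressure and the normal velocity of the gas. Their symmetric part is the flux in a Rellich-type identity, and their antisymmetric part is of lower order. Related uses of the kinematic condition and the divergence theorem, for two phases of the same type, occur in \cite{St,Z1}.

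To solve the linearized problem we use a technique of {\sc Trakhinin--Wang} \cite{TW1,TW2}: one makes the characteristic boundary dissipative and the equation for the front parabolic, and then removes the regularization by high-order estimates. Our regularization gives the interface a small permeability and a small friction, which is compatible with the treatment of the slip term. We invert the exact linearization at every admissible state. Hence the Nash--Moser theorem of {\sc Hamilton} \cite{Ha} applies with $\eps$ as a parameter.

Section \ref{sec:main} contains the formulation and the main results. The linearized problem is solved in Section \ref{sec:lin}, and the nonlinear theorems are proved in Section \ref{sec:non}.

\section{Main Results}\label{sec:main}

\subsection{Nonlinear problems}
Fix a reference interface $\Sigma$ with regions $\Omega^\pm$. A \emph{reference motion} is a smooth family $X(t,\cdot)$, $0\leq t\leq T$, of diffeomorphisms of $\overline\Omega$ that equal the identity in a fixed neighborhood of $\p\Omega$. A solution is called \emph{smooth} if $\Omega^\pm(t)=X(t,\Omega^\pm)$ for some reference motion and $(p,v,S)\circ X$ is smooth on $[0,T]\times\overline{\Omega^\pm}$.

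Let $r$ be the signed distance to $\Sigma$, positive in $\Omega^+$, and let $\pi$ be the nearest point projection onto $\Sigma$. Both are smooth in a collar $\{|r|<2r_0\}\Subset\Omega$. Choose a smooth vector field $\nu$ on $\overline\Omega$ that equals $\nabla r$ for $|r|\leq r_0$, has unit length near $\p\Omega$, and is the outer normal on $\p\Omega$. Choose $\chi\in C_c^\infty(-r_0,r_0)$ equal to $1$ near $0$. For a reference motion $X$ and a function $\varphi$ on $[0,T]\times\Sigma$, put
\[
\Phi(t,y):=X\big(t,\,y+\chi(r(y))\,\varphi(t,\pi y)\,\nu(y)\big),\qquad J:=\det\nabla\Phi.
\]
If $\|\chi'\|_{L^\infty}\|\varphi\|_{L^\infty}<1$, then $\Phi(t,\cdot)$ is a diffeomorphism of $\overline\Omega$ and $J>0$.

We seek $\Sigma(t)=\Phi(t,\Sigma)$ and keep the letters $p,v,S$ for the compositions with $\Phi$. In place of $v$ we use the unknown $u$ defined by
\[
v=D\Phi,\qquad D:=\p_t+u\cdot\nabla.
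\]
Thus $D$ is the material derivative. Conditions \eqref{BCa} and \eqref{BCc} become the linear constraints
\begin{equation}\label{tangent}
u^\pm\cdot\nu=0\qquad\text{on }\p\Omega^\pm.
\end{equation}
Set $\mu:=1$ in $\Omega^+$ and $\mu:=\eps$ in $\Omega^-$, and write
\[
\rho:=R(\mu^2p,S),\qquad\kappa:=(\p_1\log R)(\mu^2p,S)>0,\qquad\nabla^\Phi:=(\nabla\Phi)^{-\mathsf T}\nabla.
\]
For $\cU=(p,u,S,\varphi)$, the remaining equations are $\FF_\eps(\cU)=0$, where
\begin{equation}\label{F}
\FF_\eps(\cU):=\Big(\mu^2\kappa Dp+\nabla^\Phi\cdot v,\quad\rho(Dv-\mathbf g)+\nabla^\Phi p,\quad DS,\quad p^--p^+-\sigma\mathcal H\Big).
\end{equation}
The first three components are taken in $\Omega^\pm$ and the last on $\Sigma$.

Let $\cX$ be the space of smooth $\cU$ satisfying \eqref{tangent}, and let $\cY$ be the space of smooth quadruples of the same type as \eqref{F}. A smooth function is \emph{flat} if all its derivatives vanish at $t=0$. The flat elements form subspaces $\cX_0$ and $\cY_0$. A pair $(\eps,\cU)\in(-2,2)\times\cX$ is \emph{admissible} if $\|\chi'\|_{L^\infty}\|\varphi\|_{L^\infty}<1$ and $(\mu^2p,S)\in\mathcal O^\pm$ on $[0,T]\times\overline{\Omega^\pm}$. Note that $\FF_\eps$ depends only on $\eps^2$.

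\subsection{Main results}
As usual, compatibility to all orders means solvability in formal power series in $t$.

\begin{definition}\label{def}
The data \eqref{IC} are \emph{$\eps$-compatible} if, on some time interval, there is an admissible pair $(\eps,\cU^a)$ that attains them and for which $\FF_\eps(\cU^a)$ is flat.
\end{definition}

This condition is independent of the coordinates and is necessary for a smooth solution to exist. Lemma \ref{lem:data} shows that the data determine the Taylor coefficients $\cU_{(j)}:=\p_t^j\cU^a|_{t=0}$. It also shows that, for $\eps=0$, any data with matching normal velocities and satisfying \eqref{BCc} become compatible after an adjustment of the normal derivatives of $p_0^+$ and $v_0^+$ at the boundary.

\begin{theorem}\label{thm:exist}
Let $\eps\in[0,1]$, and let the data \eqref{IC} be smooth and $\eps$-compatible. Then problem \eqref{Euler}, \eqref{EOS}, \eqref{BC}, \eqref{IC} has a smooth solution on $[0,T]$ for some $T>0$. Two smooth solutions with the same data coincide on their common time interval. In particular, this holds for the compressible--incompressible problem $\eps=0$.
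\end{theorem}

Next let $\cU_*$ be a smooth solution on $[0,T]$ with parameter $\eps_*\in[0,1]$, written in coordinates in which $\varphi_*=0$. For $\eps$-compatible data that can be represented in these coordinates, set
\[
\varDelta_k:=|\eps^2-\eps_*^2|+\sum_{j=0}^k\big\|\cU_{(j)}-\p_t^j\cU_*|_{t=0}\big\|_{C^k}.
\]

\begin{theorem}\label{thm:stab}
There is an integer $\ell$, and for each $m\geq0$ there are $\eta_m,C_m>0$, all depending on $\cU_*$, with the following property. If $\eps\in[0,1]$ and the data are smooth and $\eps$-compatible with $\varDelta_{m+\ell}\leq\eta_m$, then the solution $\cU$ exists on all of $[0,T]$, and
\[
\|\cU-\cU_*\|_{C^m}\leq C_m\varDelta_{m+\ell}.
\]
\end{theorem}

For $\eps=\eps_*$ this is continuous dependence on the data. For $\eps_*=0$ it is the incompressible limit in the liquid alone, for well-prepared data, and it includes the convergence of the pressure. The next theorem shows that every solution of the limit problem is reached in this way.

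\begin{theorem}\label{thm:limit}
Let $\cU_*$ be a smooth solution on $[0,T]$ with $\eps_*=0$. Then there are $\eps_0>0$ and smooth solutions $\cU^\eps$ of $\FF_\eps(\cU^\eps)=0$ on $[0,T]$, $|\eps|\leq\eps_0$, which are smooth and even in $\eps$ and satisfy $\cU^0=\cU_*$. Consequently, there are $\cU^{[1]},\cU^{[2]},\ldots\in\cX$ such that
\[
\Big\|\cU^\eps-\cU_*-\sum_{j=1}^k\eps^{2j}\cU^{[j]}\Big\|_{C^m}\leq C_{k,m}\,\eps^{2k+2}\qquad\text{for all }k,m\geq0.
\]
\end{theorem}

\begin{remark}
Without surface tension, even the planar linearized problem with $\eps=0$ is ill-posed for every nonzero slip (cf.\ {\sc Chang--Russell} \cite{CR}). Take $\mathbf g=0$, the liquid at rest, and the gas moving with velocity $b\neq0$ and unit sound speed. The phase speeds $c$ of the modes along the flow are the zeros of
\[
\rho^-c^2+\rho^+(c-b)^2\big(1-(c-b)^2\big)^{-1/2}.
\]
On the real axis, indented at $c=b\pm1$, this function is nonzero and has nonnegative real part. By the argument principle it has one zero with $\operatorname{Im}c>0$. So the stable supersonic regime of two-dimensional compressible vortex sheets \cite{CS} has no counterpart here.
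\end{remark}

\subsection{Notation}
The following conventions are used below.
\begin{itemize}
\item[(a)] A function on $\Omega^+\cup\Omega^-$ is a pair of functions, each smooth up to the boundary. An integral over $\Omega$ is the sum of the integrals over $\Omega^\pm$. We put $\Omega_t:=(0,t)\times\Omega$ and define $\Omega_t^\pm$ and $\Sigma_t$ likewise.

\item[(b)] At a fixed time, $\|\cdot\|$ and $|\cdot|_0$ are the $L^2$ norms in the bulk and on $\Sigma$, and
\[
\|F\|_m^2:=\sum_{k\leq m}\|\p_t^kF\|^2_{H^{m-k}(\Omega^+\cup\Omega^-)},\qquad|\psi|_m^2:=\sum_{k\leq m}|\p_t^k\psi|^2_{H^{m-k}(\Sigma)}.
\]
Norms with subscript $H^s$ involve no time derivatives. For $f=(f_1,f_2,f_3,f_4)$ with $f_4$ defined on $\Sigma$, we write $\nn f_m:=\|(f_1,f_2,f_3)\|_m+|f_4|_m$.

\item[(c)] Let $Z_0:=\p_t$. Let $Z_1,\dots,Z_L$ be smooth time-independent vector fields on $\overline\Omega$ that are tangent to $\Sigma\cup\p\Omega$ and generate all such fields. (In a chart where the boundary is $\{y_d=0\}$, cut off $\p_1,\dots,\p_{d-1},y_d\p_d$.) By \eqref{tangent}, $D=Z_0+\sum_{j\geq1}u_jZ_j$ with $\|u_j\|_{C^k}\lesssim\|u\|_{C^{k+1}}$. We write $Z^\alpha$ for a product of $|\alpha|$ of the fields $Z_0,\dots,Z_L$.

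\item[(d)] On a vector field $w$, we let $Z_j$ act as the componentwise derivative plus the zero-order term $(w\cdot(Z_j\cdot\nabla)\nu)\nu$ when $j\geq1$. Then $(Z^\alpha w)\cdot\nu=Z^\alpha(w\cdot\nu)$ on $\Sigma\cup\p\Omega$.
\end{itemize}

\section{Linear Well-posedness}\label{sec:lin}

\subsection{Main theorem for the linearized problem}
Let $(\eps,\cU)$ be admissible, with $\eps\geq0$. We do not assume that $\cU$ is a solution. We first rewrite the equation $\FF_\eps'(\cU)W=F$ for $W=(\dot p,\dot u,\dot S,\dot\varphi)\in\cX_0$.

The variation of $\Phi$ is $\dot\Phi=(\nabla\Phi)\zeta$, where
\[
\zeta:=\frac{\chi(r)\,\dot\varphi\circ\pi}{1+\chi'(r)\,\varphi\circ\pi}\,\nu,
\]
and that of $v$ is $\dot v=D\dot\Phi+(\nabla\Phi)\dot u$. The good unknowns of {\sc Alinhac} \cite{Al},
\[
P:=\dot p-\zeta\cdot\nabla p,\qquad V:=\dot v-\zeta\cdot\nabla v,\qquad s:=\dot S-\zeta\cdot\nabla S,
\]
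are the variations at a fixed physical point. Writing $\FF^i$ for the components of $\FF_\eps(\cU)$, we find that the first three components of $\FF'_\eps(\cU)W$ are
\begin{equation}\label{lin0}
\begin{aligned}
&\mu^2\kappa(DP+V\cdot\nabla^\Phi p)+\mu^2(\mu^2P\p_1\kappa+s\p_2\kappa)Dp+\nabla^\Phi\cdot V+\zeta\cdot\nabla\FF^1,\\
&\rho(DV+V\cdot\nabla^\Phi v)+(\mu^2P\p_1R+s\p_2R)(Dv-\mathbf g)+\nabla^\Phi P+\zeta\cdot\nabla\FF^2,\\
&Ds+V\cdot\nabla^\Phi S+\zeta\cdot\nabla\FF^3.
\end{aligned}
\end{equation}
Here $\p_1,\p_2$ refer to the arguments $(\mu^2p,S)$. Define
\begin{equation}\label{unknowns}
w:=J(\nabla\Phi)^{-1}V=J(\dot u+D\zeta-\zeta\cdot\nabla u),\quad\psi:=J|_\Sigma\,\dot\varphi,\quad\Psi:=\psi\circ\pi,\quad U:=(\mu P,w,s).
\end{equation}
Piola's identity gives $J\nabla^\Phi\cdot V=\dv w$. On $\p\Omega$ we have $w=\dot u$. On $\Sigma$,
\[
w^\pm\cdot\nu=J\dot u^\pm\cdot\nu+\cD^\pm\psi,\qquad\cD^\pm:=D^\pm+b^\pm,\qquad b^\pm:=-J^{-1}D^\pm J-\nu\cdot\p_\nu u^\pm.
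\]

Let $\gamma$ be the metric induced on $\Sigma$ by $\Phi(t,\cdot)$. Its area element is $\lambda:=J|(\nabla\Phi)^{-\mathsf T}\nu|$ times that of $\Sigma$, and $\dot\Phi\cdot n=\psi/\lambda$. Since $\dot\Phi|_\Sigma$ is a pointwise multiple of $\psi$, the variation of $\mathcal H$ is $-\Delta_\gamma(\psi/\lambda)$ plus a multiple of $\psi$. The operator $\psi\mapsto\Delta_\gamma(\psi/\lambda)$ is symmetric in $L^2(\Sigma)$. Hence the last component of $\FF_\eps'(\cU)W$ is $P^--P^+-\cK\psi$, where
\[
\cK\psi:=-\dv_\Sigma(B\nS\psi)+c_0\psi,\qquad B:=\sigma\lambda^{-1}\gamma^{-1},
\]
for some function $c_0$.

Multiply the first line of \eqref{lin0} by $J$ and the second by $(\nabla\Phi)^{\mathsf T}$. With $f:=(JF_1,(\nabla\Phi)^{\mathsf T}F_2,F_3,F_4)$, the equation $\FF_\eps'(\cU)W=F$ in $\cX_0$ is equivalent to the following problem for flat $(P,w,s,\psi)$:
\begin{subequations}\label{L}
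\begin{alignat}{2}
&\mu\big(aD(\mu P)+C_1U\big)+\dv w+c_1\Psi=f_1&\qquad&\text{in }\Omega^\pm_T,\label{La}\\
&MDw+\nabla P+C_2U+c_2\Psi=f_2&&\text{in }\Omega^\pm_T,\label{Lb}\\
&Ds+C_3U+c_3\Psi=f_3&&\text{in }\Omega^\pm_T,\label{Lc}\\
&w\cdot\nu=0&&\text{on }(0,T)\times\p\Omega,\label{Ld}\\
&w^\pm\cdot\nu=\cD^\pm\psi,\qquad P^--P^+=\cK\psi+f_4&&\text{on }\Sigma_T.\label{Le}
\end{alignat}
\end{subequations}
Here $a:=J\kappa$ and $M:=\rho J^{-1}(\nabla\Phi)^{\mathsf T}\nabla\Phi$, and $c_1,c_2,c_3$ are supported in $\{|r|<r_0\}$. All coefficients
\[
\mathfrak c:=(a,M,B,u,b^\pm,C_1,C_2,C_3,c_0,c_1,c_2,c_3)
\]
are smooth functions of $(t,y,\eps)$ and of the derivatives of $\cU$ of order at most three.

In the rest of this section, $\mathfrak c$ is any smooth collection with this support property, with $M$ and $B$ symmetric, and with $u$ satisfying \eqref{tangent}. We set
\[
N_j:=1+\|\mathfrak c\|_{C^{j+6}},\qquad e_m(t):=\|U(t)\|_m^2+|(\psi,\nS\psi)(t)|_m^2.
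\]

\begin{theorem}\label{thm:lin}
Let $\eps\in[0,2]$, $N_0\leq K$, and $a,M,B\geq K^{-1}$. For every $f\in\cY_0$, problem \eqref{L} has a unique smooth flat solution. For all $m\geq1$ and $t\in[0,T]$,
\begin{equation}\label{tame}
e_m(t)+\|P(t)\|_{m-1}^2\leq C(m,K,T)\sum_{j=1}^mN_{m-j}^2\int_0^t\nn f_{j+1}^2.
\end{equation}
The constant is independent of $\eps$.
\end{theorem}

\subsection{Energy inequality for the regularization}
For $\delta,\theta\in[0,1]$ and flat functions $h^\pm$, we keep \eqref{La}--\eqref{Ld} and replace \eqref{Le} by
\begin{subequations}\label{R}
\begin{alignat}{2}
&w^\pm\cdot\nu=\theta\cD^\pm\psi\mp\delta P^\pm+h^\pm&\qquad&\text{on }\Sigma_T,\label{Ra}\\
&\theta(P^--P^+)=\delta\cD^-\psi+\cK\psi+f_4&&\text{on }\Sigma_T.\label{Rb}
\end{alignat}
\end{subequations}
We call this the regularized problem. The quantities $\theta$ and $h^\pm$ serve only in the existence proof; afterwards $\theta=1$ and $h^\pm=0$.

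Fix $m\geq1$ and a smooth flat solution. Unless stated otherwise, implicit constants depend only on $m,K,T$ and the reference geometry. Put
\[
\cM(t):=\sum_{j=1}^mN_{m-j}^2\int_0^t\big(e_j+\nn f_j^2\big),\qquad E:=e_m+\cM,
\]
so that $\int_0^tE\lesssim\cM(t)$.

All commutators are estimated by the following rule. Leibniz's formula produces terms in which a quantity controlled by $e_j^{1/2}$ or $\nn f_j$, $0\leq j\leq m$, is multiplied by coefficients carrying at most $m-j+5$ derivatives in total. By interpolation, this factor is $O(1)$ if $j=m$ and $O(N_{m-j-1})$ if $j<m$. By flatness, $e_j(t)\lesssim\int_0^te_{j+1}$, and likewise for $f$. Hence the terms with $j<m$ are $O(\cM^{1/2})$, and all terms containing the unknowns are $O(E^{1/2})$. For instance, \eqref{Lb} gives
\begin{equation}\label{gradP}
\|\nabla P\|_{m-1}^2\lesssim E.
\end{equation}

For $|\alpha|=m$ we write $P_\alpha:=Z^\alpha P$, and similarly $w_\alpha,s_\alpha,U_\alpha,\psi_\alpha$. Normal derivatives are recovered from the vorticity, as for a fixed boundary \cite{Sch}.

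\begin{lemma}\label{lem:normal}
We have
\[
e_m\lesssim\sum_{|\alpha|=m}\big(\|U_\alpha\|^2+|\nS\psi_\alpha|_0^2\big)+|\psi|_m^2+\cM.
\]
\end{lemma}

\begin{proof}
Only $\|U\|_m$ needs an argument. Let $\omega_{ik}:=\p_i(Mw)_k-\p_k(Mw)_i$. By \eqref{Lb}, $D\omega$ is a first-order expression in $(U,\Psi,f_2)$. Since $u$ is tangent to $\p\Omega^\pm$, the energy estimates for this transport equation and for \eqref{Lc} have no boundary terms. They give
\[
\|\omega\|_{m-1}^2+\|s\|_m^2\lesssim\cM.
\]

Equations \eqref{La}--\eqref{Lb} express $\dv w$ and $\nabla(\mu P)$ through $DU,U,\Psi,f$, without negative powers of $\mu$. Near $\p\Omega^\pm$ the map $x\mapsto(\nu\cdot x,\nu\wedge Mx)$ has a bounded left inverse: if $x$ is in its kernel, then $Mx\cdot x=0$. So $\p_\nu w$ is there a linear combination of $\dv w$, $\omega$, $w$, and the $Z_jw$. Away from $\p\Omega^\pm$ the $Z_j$ span all directions. Thus $\nabla U$ is a linear combination of $Z_0U,\dots,Z_LU$ and $U,\Psi,\omega,\nabla s,f$. Differentiating this relation, we obtain for $0\leq k<m$
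\[
\sum_{|\beta|=m-k-1}\|\nabla^{k+1}Z^\beta U\|^2\lesssim\sum_{|\beta|=m-k}\|\nabla^kZ^\beta U\|^2+\cM.
\]
Induction on $k$ finishes the proof.
\end{proof}

The next lemma extracts the capillary energy.

\begin{lemma}\label{lem:cap}
For $|\alpha|=m$,
\[
\int_{\Sigma_t}Z^\alpha\cK\psi\;Z^\alpha\cD^-\psi=\frac12\int_\Sigma B\nS\psi_\alpha\cdot\nS\psi_\alpha+O\big(E^{1/2}|\psi|_m+\cM\big).
\]
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{R12}
Z^\alpha\cK\psi=\cK\psi_\alpha+R_1,\qquad Z^\alpha\cD^-\psi=D^-\psi_\alpha+R_2.
\end{equation}
Here $R_1$ is a combination of $\nS^iZ^\beta\psi$ with $i\leq2$ and $|\beta|\leq m-1$, and $R_2$ is a combination of $Z^\beta\psi$ with $|\beta|\leq m$. Therefore
\[
|R_1|_0+|D^-R_1|_{H^{-1}}+|Z^\alpha\cK\psi|_{H^{-1}}+|R_2|_{H^1}\lesssim E^{1/2}.
\]
The integrand equals $\cK\psi_\alpha D^-\psi_\alpha+R_1D^-\psi_\alpha+R_2Z^\alpha\cK\psi$. The integral of the last term over $\Sigma$ is $O(E)$. Integration by parts and the symmetry of $B$ give
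\begin{align*}
\int_\Sigma\cK\psi_\alpha D^-\psi_\alpha&=\frac12\frac{d}{dt}\int_\Sigma\big(B\nS\psi_\alpha\cdot\nS\psi_\alpha+c_0\psi_\alpha^2\big)+O(E),\\
\int_\Sigma R_1D^-\psi_\alpha&=\frac d{dt}\int_\Sigma R_1\psi_\alpha+O(E).
\end{align*}
Now integrate in time.
\end{proof}

Apply $Z^\alpha$, $|\alpha|=m$, to \eqref{La}--\eqref{Lc}:
\begin{equation}\label{Lalpha}
\mu\big(aD(\mu P_\alpha)+G_1\big)+\dv w_\alpha=G_0,\qquad MDw_\alpha+\nabla P_\alpha=G_2,\qquad Ds_\alpha=G_3,
\end{equation}
where $G_0=Z^\alpha(f_1-c_1\Psi)+\dv w_\alpha-Z^\alpha\dv w$. The commutator $Z^\alpha\nabla P-\nabla P_\alpha$ is controlled by \eqref{gradP}, so that
\begin{equation}\label{G}
\|(G_0,G_1,G_2,G_3)\|\lesssim E^{1/2}+\nn f_m.
\end{equation}
Let $A:=\operatorname{diag}(a,M,1)$. Testing \eqref{Lalpha} with $(P_\alpha,w_\alpha,s_\alpha)$ and using \eqref{tangent} and \eqref{Ld}, we get
\[
\frac12\int_\Omega AU_\alpha\cdot U_\alpha+\int_{\Sigma_t}\big(P^-_\alpha w_\alpha^--P_\alpha^+w_\alpha^+\big)\cdot\nu=\int_{\Omega_t}G_0P_\alpha+O(\cM).
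\]
Introduce the slip operator
\[
Y:=\cD^--\cD^+=(u^--u^+)\cdot\nS+b^--b^+,
\]
which contains no time derivative, and the dissipation
\[
\cJ_\alpha:=\delta\int_{\Sigma_t}\big((P_\alpha^+)^2+(P_\alpha^-)^2+(Z^\alpha\cD^-\psi)^2\big).
\]
We insert \eqref{R} into the boundary integral and apply Lemma \ref{lem:cap}. The result is
\begin{equation}\label{basic}
\frac1{2K}\big(\|U_\alpha\|^2+|\nS\psi_\alpha|_0^2\big)+\cJ_\alpha\leq|I_1|+|I_2|+|I_3|+C\big(E^{1/2}|\psi|_m+\cM\big),
\end{equation}
where
\begin{gather*}
I_1:=\int_{\Omega_t}G_0P_\alpha,\qquad I_2:=\theta\int_{\Sigma_t}P_\alpha^+Z^\alpha Y\psi,\\
I_3:=\int_{\Sigma_t}\big(Z^\alpha f_4\,Z^\alpha\cD^-\psi+P_\alpha^-Z^\alpha h^--P_\alpha^+Z^\alpha h^+\big).
\end{gather*}

\subsection{Existence for the regularization}
We use the following result of {\sc Ohno--Shizuta--Yanagisawa} \cite{OSY} and {\sc Secchi} \cite{Se}. Consider a linear symmetric hyperbolic system with smooth coefficients in a smooth bounded domain. Suppose that the boundary matrix has constant rank on the boundary, and that the boundary condition is given by a smooth, time-independent family of maximal nonnegative subspaces. Then every smooth flat source yields a smooth flat solution. (These papers give regularity in anisotropic Sobolev spaces of every order, which implies smoothness.)

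\begin{proposition}\label{prop:reg}
If $\delta>0$, $\eps>0$, and $\theta=1$, then the regularized problem has a smooth flat solution for all smooth flat $(f,h)$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\delta,\eps,\mathfrak c$, but not on $\theta\in[0,1]$.

\smallskip
\noindent{\bf Step 1: an estimate without loss.} Since $\mu>0$, we have $|I_1|\lesssim\cM$. Young's inequality gives
\[
|I_2|+|I_3|\leq\tfrac12\cJ_\alpha+C\cM+C\int_0^t|h|_m^2.
\]
Let $\cJ:=\sum_{|\alpha|=m}\cJ_\alpha$. From $|\p_t\psi|_m\lesssim|\cD^-\psi|_m+e_m^{1/2}$ we obtain
\[
|\psi|_m^2\lesssim\int_0^t|\psi|_m|\p_t\psi|_m\lesssim\cM+(\cM\cJ)^{1/2}.
\]
Sum \eqref{basic} over $\alpha$ and use Lemma \ref{lem:normal}, Young's inequality, and Gr\"onwall's inequality. Lower-order traces are controlled by $e_m$, so
\begin{equation}\label{fixed}
\sup_{[0,T]}e_m+\int_0^T\big|(P^+,P^-,\cD^+\psi,\cD^-\psi)\big|_m^2\leq C\int_0^T\big(\nn f_m^2+|h|_m^2\big)=:C\|(f,h)\|_{(m)}^2.
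\end{equation}

\noindent{\bf Step 2: the case $\theta=0$.} Now \eqref{Rb} is a parabolic equation on the closed manifold $\Sigma$, and it determines a smooth flat $\psi$. In each phase, \eqref{La}--\eqref{Lc} is then a symmetric hyperbolic system for $U$, once \eqref{La} is divided by $\mu$. Let $\nu'$ be the outer normal of that phase. By \eqref{tangent}, the boundary matrix has the quadratic form $2Pw\cdot\nu'$. It has rank two and one negative eigenvalue. After subtracting a smooth flat lift of $h^\pm$ from $w$, the boundary conditions are $w\cdot\nu'=\delta P$ on $\Sigma$ and $w\cdot\nu'=0$ on $\p\Omega$. Both are maximal nonnegative, so the quoted result applies.

\smallskip
\noindent{\bf Step 3: continuation in $\theta$.} Let $\cL_\theta$ map a smooth flat $x=(P,w,s,\psi)$ satisfying \eqref{Ld} to the corresponding $(f,h)$. By \eqref{fixed},
\[
\|(\cL_{\theta'}-\cL_\theta)x\|_{(m)}\leq C_m|\theta'-\theta|\,\|\cL_\theta x\|_{(m)}.
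\]
Suppose that the range of $\cL_\theta$ is dense among smooth flat data for the norm $\|\cdot\|_{(m)}$, and let $C_m|\theta'-\theta|\leq1/4$. Given data $y$, choose $x$ with $\|\cL_\theta x-y\|_{(m)}\leq\frac14\|y\|_{(m)}$. Then $\|\cL_{\theta'}x-y\|_{(m)}\leq\frac34\|y\|_{(m)}$. Iterating, we see that the range of $\cL_{\theta'}$ is dense too.

By Step 2 and finitely many such steps, the range of $\cL_1$ is dense for every $m$. Choose $x_k$ with $\|\cL_1x_k-(f,h)\|_{(k)}\leq1/k$. By \eqref{fixed}, $x_k$ converges in $C^\infty$, and its limit is the required solution.
\end{proof}

\subsection{Uniform energy estimates}\label{sec:unif}
Let $\theta=1$ and $h^\pm=0$. We prove \eqref{tame} for every smooth flat solution of the regularized problem, uniformly in $\delta\in[0,1]$ and $\eps\in[0,2]$.

From now on we add $\int_0^t\nn f_{m+1}^2$ to $\cM$, and hence to $E$, so that $\nn f_m^2\lesssim\cM$. A quantity is called \emph{negligible} if, for every $\eta>0$, its absolute value is at most $\eta E(t)+C_\eta\cM(t)$, with $C_\eta$ independent of $\delta,\eps,t$. We write $\approx$ for equality up to negligible terms. If $\mathcal N\geq0$ is negligible, then so is $(E\mathcal N)^{1/2}$.

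\subsubsection{Pressure and interface}
We begin with three consequences of the boundary conditions.

\begin{lemma}\label{lem:aux}
The following assertions hold.
\begin{itemize}
\item[\rm(i)] The quantities $|U^+|_{m-1}^2$ and $|\psi|_m^2$ are negligible.
\item[\rm(ii)] $\|(P,\nabla P)\|_{m-1}^2\lesssim E$.
\item[\rm(iii)] $|Z^\beta\psi|^2_{H^{5/2}}\lesssim E$ for $|\beta|\leq m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The trace inequality gives $|U^+|_{m-1}^2\lesssim\|U\|_{m-1}\|U\|_m\lesssim(\cM E)^{1/2}$. On the gas side, \eqref{Ra} reads
\begin{equation}\label{kin}
\p_t\psi=w^+\cdot\nu+\delta P^+-Y_+\psi-b^+\psi,\qquad Y_+:=u^+\cdot\nS.
\end{equation}
Hence $|\p_t^m\psi|_0^2\lesssim|U^+|_{m-1}^2+\cM$. All other terms in $|\psi|_m^2$ are bounded by $e_{m-1}\lesssim\cM$. This proves (i).

By \eqref{Rb},
\[
|P^-|_{m-1}\lesssim|(P^+,\cD^-\psi,\cK\psi,f_4)|_{m-1}\lesssim E^{1/2}.
\]
Since $\Omega$ is connected, each component of $\Omega^-$ borders on $\Sigma$. Thus Poincar\'e's inequality $\|F\|_{L^2(\Omega^-)}\lesssim\|\nabla F\|_{L^2(\Omega^-)}+|F|_0$ holds. Together with \eqref{gradP} it gives (ii).

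Finally,
\[
\cK Z^\beta\psi=Z^\beta(P^--P^+)-Z^\beta(\delta\cD^-\psi+f_4)-[Z^\beta,\cK]\psi.
\]
The first term on the right is $O(E^{1/2})$ in $H^{1/2}(\Sigma)$ by (ii). The other two are $O(E^{1/2})$ in $H^1(\Sigma)$. Elliptic regularity on $\Sigma$ proves (iii).
\end{proof}

By \eqref{R12} and an integration by parts in $D^-$,
\[
|I_3|\lesssim|f_4|_m|\psi|_m+\int_0^t|f_4|_{m+1}E^{1/2},
\]
which is negligible. By Lemma \ref{lem:aux}(i), so is the last term in \eqref{basic}. It remains to treat $I_1$ and $I_2$.

\subsubsection{Case $Z^\alpha\neq\p_t^m$}
Since $\p_t$ commutes with every $Z_j$, we can write $Z^\alpha=Z_jZ^\beta$ with $j\geq1$. Then $\|P_\alpha\|\lesssim\|\nabla P\|_{m-1}$, so $|I_1|\lesssim\cM$ by \eqref{G}. Lemma \ref{lem:aux}(iii) gives
\[
|I_2|\lesssim\int_0^t|Z_jZ^\beta P^+|_{H^{-1/2}}|Z_jZ^\beta Y\psi|_{H^{1/2}}\lesssim\int_0^t|Z^\beta P^+|_{H^{1/2}}|Z^\beta Y\psi|_{H^{3/2}}\lesssim\cM.
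\]
We conclude from \eqref{basic} that
\begin{equation}\label{spatial}
\|U_\alpha\|^2+|\nS\psi_\alpha|_0^2+\cJ_\alpha\approx0\qquad\text{if }Z^\alpha\neq\p_t^m.
\end{equation}

\subsubsection{Case $Z^\alpha=\p_t^m$}
Put
\[
q:=\p_t^{m-1}P^+,\qquad z:=\nu\cdot\p_t^{m-1}w^+,\qquad\xi:=\p_t^{m-1}\psi.
\]
The functions $q,z$ are defined in $\Omega^+$ and satisfy $\|(q,z)\|_1^2\lesssim E$ and $\|(q,z)\|^2\lesssim\cM$. By Lemma \ref{lem:aux}(i) and \eqref{spatial}, the quantities
\begin{equation}\label{small}
|(q,z)|_0^2,\qquad\|Z_j(q,z)\|^2\ \ (j\geq1),\qquad\delta\int_0^t|q|_{H^1}^2
\end{equation}
are negligible.

\begin{lemma}\label{lem:Rellich}
Let $c$ be a function on $[0,T]\times\overline{\Omega^+}$ with $\|c\|_{C^2}\lesssim1$. For $0\leq i\leq L$ and $1\leq j\leq L$,
\[
\int_{\Sigma_t}cqZ_iz\approx0,\qquad\int_{\Sigma_t}czZ_iq\approx0,\qquad\int_{\Sigma_t}cZ_iq\,Z_jz\approx0.
\]
\end{lemma}

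\begin{proof}
For the first two assertions we use only the $C^1$ norm of $c$. Since $Z_iz=0$ on $\p\Omega\cap\p\Omega^+$, the divergence theorem gives
\begin{equation}\label{Gauss}
\int_\Sigma cqZ_iz=-\int_{\Omega^+}\Big(\dv(cq\nu)Z_iz+cq[\p_\nu,Z_i]z+cqZ_i\p_\nu z\Big).
\end{equation}
If $i=j\geq1$, we integrate by parts in $Z_j$ in the last term. This yields
\begin{equation}\label{half}
\Big|\int_\Sigma cqZ_jz\Big|\lesssim\|q\|_{H^1}\|Z_jz\|+\big(\|q\|+\|Z_jq\|\big)\|z\|_{H^1}.
\end{equation}
The right side is negligible by \eqref{small}. It is also $O(E)$, so its time integral is $O(\cM)$. If $i=0$, we integrate \eqref{Gauss} over $(0,t)$ and integrate by parts in time in the last term:
\[
\Big|\int_{\Sigma_t}cq\,\p_tz\Big|\lesssim\|q\|\,\|z\|_{H^1}+\int_0^tE\approx0.
\]
This proves the first assertion. The second follows by an integration by parts on $\Sigma_t$ and \eqref{small}.

For the third, we treat the antisymmetric and symmetric parts separately. Moving the derivatives off $q$, we find
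\[
\int_{\Sigma_t}c\,(Z_iq\,Z_jz-Z_jq\,Z_iz)=\mathbf 1_{\{i=0\}}\int_\Sigma cqZ_jz-\int_{\Sigma_t}q\big(c[Z_i,Z_j]z+c'Z_jz+c''Z_iz\big),
\]
with $c',c''$ bounded in $C^1$. The commutator $[Z_i,Z_j]$ is a combination of $Z_1,\dots,Z_L$. So this expression is negligible by \eqref{half} and the first assertion.

Next let $Z^\beta=Z_i\p_t^{m-1}$ and $Z^{\beta'}=Z_j\p_t^{m-1}$. In $\Omega^+$, where $\mu=1$, test the system \eqref{Lalpha} for $U_\beta$ with $cU_{\beta'}$, test the system for $U_{\beta'}$ with $cU_\beta$, and add. The acoustic terms combine into $c\dv(P_\beta w_{\beta'}+P_{\beta'}w_\beta)$. By \eqref{tangent}, \eqref{Ld}, and \eqref{G},
\[
\int_{\Sigma_t}c\,(Z_iq\,Z_jz+Z_jq\,Z_iz)=\int_{\Omega^+}cAU_\beta\cdot U_{\beta'}+O(\cM).
\]
Here $\|U_\beta\|^2\lesssim E$, and $\|U_{\beta'}\|^2$ is negligible by \eqref{spatial}. Hence the symmetric part is negligible too.
\end{proof}

\noindent{\bf Step 1: the slip term $I_2$.} Differentiating \eqref{kin}, we get
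\begin{equation}\label{kin2}
\p_t\xi=z+\delta q-Y_+\xi+R_3,
\end{equation}
where $R_3$ is a combination of $Z^\beta\psi$ with $|\beta|\leq m-1$. Therefore
\[
\p_t^mY\psi=Y(z+\delta q)+R_4,\qquad R_4:=-YY_+\xi+YR_3+[\p_t^m,Y]\psi.
\]
The last two terms of $R_4$ are combinations of $Z^\beta\psi$ and $\nS Z^\beta\psi$ with $|\beta|\leq m-1$. Thus
\[
|R_4|_0+|\p_tR_4+YY_+\p_t\xi|_0\lesssim E^{1/2}.
\]
We substitute \eqref{kin2} a second time. We have $|YY_+R_3|_0\lesssim E^{1/2}$, and Lemma \ref{lem:aux}(iii) gives $|YY_+^2\xi|_{H^{-1/2}}\lesssim E^{1/2}$. It follows that
\[
\big|\p_tR_4+YY_+(z+\delta q)\big|_{H^{-1/2}}\lesssim E^{1/2}.
\]
Since $|q|_{H^{1/2}}\lesssim E^{1/2}$ and $|q|_0^2\approx0$, an integration by parts in time yields
\begin{align*}
I_2&=\int_{\Sigma_t}\p_tq\;Y(z+\delta q)+\int_\Sigma qR_4-\int_{\Sigma_t}q\,\p_tR_4\\
&\approx\int_{\Sigma_t}\Big(\p_tq\;Y(z+\delta q)+Y^*q\;Y_+(z+\delta q)\Big),
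\end{align*}
where $Y^*$ is the adjoint of $Y$ in $L^2(\Sigma)$. All terms containing $z$ are negligible by Lemma \ref{lem:Rellich}. The terms containing $\delta$ are bounded by $\frac14\cJ_\alpha+C\delta\int_0^t|q|^2_{H^1}$. By \eqref{small},
\begin{equation}\label{I2}
|I_2|\leq\tfrac14\cJ_\alpha+\text{negligible terms}.
\end{equation}

\noindent{\bf Step 2: the pressure term $I_1$.} Since $\p_t$ commutes with $\dv$, we have $G_0=\p_t^m(f_1-c_1\Psi)$. The gas contributes $O(\cM)$ to $I_1$. In the liquid, $\p_t^mP$ is not controlled, and we work with $Q:=\p_t^{m-1}P^-$. By Lemma \ref{lem:aux}(ii) and the definition of $U$,
\begin{equation}\label{Q}
\|Q\|_{H^1}^2+\|\eps\p_tQ\|^2\lesssim E,\qquad\|\eps Q\|^2\lesssim\cM.
\end{equation}
By Lemma \ref{lem:aux}(i), $\|G_0\|^2$ is negligible. Also $\|\p_tG_0+c_1\p_t^{m+1}\Psi\|\lesssim E^{1/2}+\nn f_{m+1}$. Integrating by parts in time, we obtain
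\[
I_1\approx\int_{\Omega_t^-}c_1Q\,\p_t^{m+1}\Psi=\int_{\Sigma_t}\overline Q\,\p_t^{m+1}\psi,\qquad\overline Q(t,y):=\int_{-r_0}^0(\varpi c_1Q)(t,y+r\nu(y))\,dr,
\]
where $\varpi$ is the Jacobian of the normal coordinates. The extension $\widetilde Q:=\chi(r)\,\overline Q\circ\pi$ satisfies the bounds \eqref{Q} in $\Omega^-$, and $|\overline Q|_0^2\lesssim E$.

On the liquid side, \eqref{Ra} gives $|\p_t^{m+1}\psi-w_\alpha^-\cdot\nu+\delta P_\alpha^-|_0\lesssim E^{1/2}$. The term $\delta P_\alpha^-$ contributes at most $\frac14\cJ_\alpha+C\cM$. For the main term, the divergence theorem and \eqref{Lalpha} give
\[
\int_{\Sigma_t}\overline Q\,w_\alpha^-\cdot\nu=\int_{\Omega_t^-}\Big(\nabla\widetilde Q\cdot w_\alpha+\widetilde Q(G_0-\eps G_1)\Big)-\int_{\Omega_t^-}a\,(\eps\widetilde Q)\,D(\eps P_\alpha).
\]
The first integral on the right is $O(\cM)$. After an integration by parts in $D$, the second is bounded by a constant times
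\[
\|\eps\widetilde Q\|\,\|\eps P_\alpha^-\|+\int_0^t\big(\|\eps\widetilde Q\|+\|\eps D\widetilde Q\|\big)\|\eps P_\alpha^-\|\lesssim(\cM E)^{1/2}+\cM.
\]
Hence
\begin{equation}\label{I1}
|I_1|\leq\tfrac14\cJ_\alpha+\text{negligible terms}.
\end{equation}

\subsubsection{Conclusion}
By \eqref{basic}, \eqref{I2}, and \eqref{I1}, the relation \eqref{spatial} holds for $Z^\alpha=\p_t^m$ as well. Lemmas \ref{lem:normal} and \ref{lem:aux}(i) now show that $e_m$ is negligible. Taking $\eta=1/2$ gives $e_m\lesssim\cM$. By Lemma \ref{lem:aux}(ii) and Gr\"onwall's inequality,
\[
e_m(t)+\|P(t)\|_{m-1}^2\lesssim\int_0^t\nn f_{m+1}^2+\sum_{j=1}^{m-1}N_{m-j}^2\int_0^t\big(e_j+\nn f_j^2\big).
\]
Interpolation gives $N_iN_j\lesssim N_{i+j}$. So \eqref{tame} follows by induction on $m$, with a constant independent of $\delta$ and $\eps$.

\subsection{Proof of Theorem \ref{thm:lin}}
The case $\delta=0$ of \S\ref{sec:unif} gives \eqref{tame} and uniqueness. For existence, keep $\mathfrak c$ fixed and apply Proposition \ref{prop:reg} with $h=0$, with $\delta\in(0,1]$, and with $\max\{\eps,\delta\}$ in place of $\eps$. By \S\ref{sec:unif} and Sobolev embedding, the solutions $(P,w,s,\psi)$ are bounded in every $C^k$ as $\delta\to0$. A subsequence converges in $C^\infty$, and its limit is a flat solution of \eqref{L}.\qed

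\section{Nonlinear Analysis}\label{sec:non}

\subsection{Approximate solutions}
We first prove the statements made after Definition \ref{def}.

\begin{lemma}\label{lem:data}
{\rm(i)} In given coordinates, $\eps$-compatible data determine all Taylor coefficients $\cU_{(k)}$.

{\rm(ii)} Let $\eps=0$, and let the data satisfy $v_0^+\cdot n=v_0^-\cdot n$ on $\Sigma^0$ and $v_0\cdot n=0$ on $\p\Omega$. Then they can be made compatible by changing $p_0^+$ and $v_0^+$ in an arbitrarily thin neighborhood of $\p\Omega^+(0)$, without changing their boundary values.
\end{lemma}

\begin{proof}
(i) We write $F_{(k)}:=\p_t^kF|_{t=0}$ and compute with formal series. Suppose that $v,S,p^+,\varphi$ are known up to order $k$. Suppose that $p^-$ is known up to order $k$ if $\eps\neq0$, and up to order $k-1$ if $\eps=0$. In the latter case, the relations $D(\nabla^\Phi\cdot v)=0$ in $\Omega^-$ and $D(v\cdot\nu)=0$ on the wall give
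\begin{equation}\label{ell}
\begin{aligned}
&\nabla^\Phi\cdot(\rho^{-1}\nabla^\Phi p^-)=-\operatorname{tr}\big((\nabla^\Phi v)^2\big)&&\text{in }\Omega^-,\\
&p^-=p^++\sigma\mathcal H&&\text{on }\Sigma,\\
&\rho^{-1}\p_\nu p^-=\mathbf g\cdot\nu+v\cdot(v\cdot\nabla)\nu&&\text{on }\p\Omega\cap\p\Omega^-,
\end{aligned}
\end{equation}
with $\rho=R^-(0,S)$. This problem contains no time derivatives, and it is uniquely solvable because each component of $\Omega^-$ borders on $\Sigma$. Applying $\p_t^k$ determines $p^-_{(k)}$.

In both cases, the condition $\p_t\Phi\cdot n=v^-\cdot n$ next determines $\varphi_{(k+1)}$, and hence $u_{(k)}$. The evolution equations in \eqref{F} then determine $v,S,p^+$ at order $k+1$, and also $p^-$ if $\eps\neq0$.

(ii) Take $\Sigma=\Sigma^0$, $X=\mathrm{id}$, and $\varphi_{(0)}=0$, and run this recursion for the given data. By \eqref{ell}, the resulting series satisfy $D(\nabla^\Phi\cdot v^-)=0$ in $\Omega^-$ and $D(v^-\cdot\nu)=0$ on the wall. So the constraints $\nabla^\Phi\cdot v^-=0$ and $v^-\cdot\nu|_{\p\Omega}=0$ hold to all orders. The only conditions still to be met are
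\begin{equation}\label{compat}
(u^+\cdot\nu)_{(k)}=0\quad\text{on }\p\Omega^+,\qquad k\geq0,
\end{equation}
and the case $k=0$ holds by assumption.

Say that a quantity has \emph{depth} $k$ if it depends on the gas data only through their normal derivatives of order at most $k$ on $\p\Omega^+$. By induction, $\p_\nu^j(p^+,v^+,S^+)_{(k)}$ has depth $j+k$ on $\p\Omega^+$, and $p^-_{(k)}$, $(v^-,S^-)_{(k+1)}$, $\varphi_{(k+2)}$ have depth $k$. Since $u^+\cdot\nu=0$ on $\p\Omega^+$ at $t=0$, the same induction gives, for $k\geq1$,
\[
\begin{pmatrix}p^+\\ u^+\cdot\nu\end{pmatrix}_{(k)}=\begin{pmatrix}0&-1/\kappa\\-1/\rho&0\end{pmatrix}^{k}\begin{pmatrix}\p_\nu^kp_0^+\\ \nu\cdot\p_\nu^kv_0^+\end{pmatrix}+\text{terms of depth }k-1\qquad\text{on }\p\Omega^+.
\]
Thus \eqref{compat} can be solved successively for $\p_\nu^kp_0^+$ when $k$ is odd, and for $\nu\cdot\p_\nu^kv_0^+$ when $k\geq2$ is even. Borel's lemma in the normal variable realizes these values by a change of the data that is uniformly small and has arbitrarily thin support. Borel's lemma in $t$ then produces $\cU^a$. It lies in $\cX$, since each $u_{(k)}$ satisfies the linear constraint \eqref{tangent}, and it is admissible for a short time.
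\end{proof}

\subsection{Nash--Moser theorem}
We use the terminology of \cite{Ha}. A continuous map $\mathcal P$ between graded Fr\'echet spaces is \emph{tame} if locally $\|\mathcal P(x)\|_m\leq C_m(1+\|x\|_{m+\ell})$ for a fixed $\ell$ and all large $m$. It is \emph{smooth tame} if it is smooth and it and all its derivatives are tame.

\begin{theorem}[{\cite[Theorems II.3.1.1 and III.1.1.1]{Ha}}]\label{thm:NM}
Let $\mathcal P$ be a smooth tame map from an open subset of a tame Fr\'echet space into a tame Fr\'echet space. Suppose that $\mathcal P'(x)$ is bijective for every $x$, and that $(x,k)\mapsto\mathcal P'(x)^{-1}k$ is continuous and tame. Then $\mathcal P$ is locally invertible, and its local inverses are smooth tame.
\end{theorem}

We grade $\cX,\cX_0,\cY_0$ by the $C^m$ norms. These spaces are tame. Indeed, by \cite[\S II.1.3]{Ha} the smooth functions on a compact manifold with boundary form a tame space, as do those vanishing to infinite order on the boundary, and tame direct summands of tame spaces are tame. Seeley's extension operator \cite{Sy} in $y$ replaces $\Omega^\pm$ by a large torus. For flat functions, extension across $t=T$ and a cut-off give functions on $[0,2T]$ that vanish to infinite order at both ends. Finally, \eqref{tangent} defines the range of a tame projection, which subtracts from $u$ a fixed linear extension of its normal trace.

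\begin{proposition}\label{prop:corr}
Let $(\eps_*,\cU_*)$ be admissible on $[0,T]$. There are an integer $\ell_0$, a number $\eta_*>0$, and a smooth map $\cW=\cW(\eps,\cU,F)\in\cX_0$, defined for $\cU\in\cX$ and $F\in\cY_0$ with
\[
|\eps-\eps_*|+\|\cU-\cU_*\|_{C^{\ell_0}}+\|F\|_{C^{\ell_0}}<\eta_*,
\]
such that $(\eps,\cU+\cW)$ is admissible and, for all $m\geq0$,
\begin{gather}
\FF_\eps(\cU+\cW)=\FF_\eps(\cU)+F,\label{corr1}\\
\|\cW\|_{C^m}\leq C_m\big(1+\|\cU\|_{C^{m+\ell_0}}+\|F\|_{C^{m+\ell_0}}\big)\|F\|_{C^{m+\ell_0}}.\label{corr2}
\end{gather}
For $(\eps,\cU,F)$ near $(\eps_*,\cU_*,0)$, it is the only solution of \eqref{corr1} in a fixed neighborhood of $0$ in $\cX_0$.
\end{proposition}

\begin{proof}
Near $(\eps_*,\cU_*,0)$, consider the map
\[
\mathcal P(\eps,\cU,W):=\big(\eps,\ \cU,\ \FF_\eps(\cU+W)-\FF_\eps(\cU)\big)
\]
from $\mathbb R\times\cX\times\cX_0$ to $\mathbb R\times\cX\times\cY_0$. It is built from nonlinear differential operators, traces, and composition with the fixed map $\pi$, so it is smooth tame \cite[\S II.2.2]{Ha}. Its derivative is block triangular. The diagonal blocks are the identity and $\FF_\eps'(\cU+W):\cX_0\to\cY_0$. It therefore suffices to study $\FF'_\eps(\cU)$ for $(\eps,\cU)$ near $(\eps_*,\cU_*)$.

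This operator is bijective by Theorem \ref{thm:lin}, applied with $|\eps|$. On a small $C^9$ neighborhood, $K$ can be chosen uniformly and $N_j\lesssim1+\|\cU\|_{C^{j+9}}$. We recover $W$ from $(P,w,s,\psi)$ by \eqref{unknowns}. Then \eqref{tame}, Sobolev embedding, and interpolation give, for some $\ell_1=\ell_1(d)$,
\[
\|\FF_\eps'(\cU)^{-1}F\|_{C^m}\leq C_m\big(\|F\|_{C^{m+\ell_1}}+\|\cU\|_{C^{m+\ell_1}}\|F\|_{C^{\ell_1}}\big)
\]
on a $C^{\ell_1}$ neighborhood, uniformly in $\eps$. If $\Lambda_1,\Lambda_2$ are two of these operators, then $\Lambda_1^{-1}-\Lambda_2^{-1}=\Lambda_1^{-1}(\Lambda_2-\Lambda_1)\Lambda_2^{-1}$. So the same bound gives the continuity of the inverse in $(\eps,\cU,F)$, also at $\eps=0$.

Theorem \ref{thm:NM} now provides a smooth tame $\cW$ satisfying \eqref{corr1}, and its local uniqueness. In particular, $\cW(\eps,\cU,0)=0$. Integrating the tame estimate for $\p_F\cW$ along the segment from $0$ to $F$, and enlarging $\ell_0$ if needed, we obtain \eqref{corr2}.
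\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
Let $\cU^a$ be as in Definition \ref{def}, and apply Proposition \ref{prop:corr} at $(\eps,\cU^a)$. Choose $\vartheta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. Since $\FF_\eps(\cU^a)$ is flat,
\[
F_\tau:=-\vartheta(t/\tau)\,\FF_\eps(\cU^a)\longrightarrow0\quad\text{in }\cY_0\quad\text{as }\tau\to0.
\]
For small $\tau$, the state $\cU^a+\cW(\eps,\cU^a,F_\tau)$ attains the data. By \eqref{corr1}, it solves the problem on $[0,\tau]$.

For uniqueness, it suffices by continuity to show that two smooth solutions with the same data agree for a short time. Take $\Sigma=\Sigma^0$ and $X=\mathrm{id}$. On a short interval the solutions are given by states $\cU_1,\cU_2$. Their difference $W=\cU_2-\cU_1$ is flat by Lemma \ref{lem:data}(i), and we may assume that the segment between them is admissible. Taylor's formula gives
\[
\FF_\eps'(\cU_1)W=F:=-\int_0^1(1-\theta)\,\FF_\eps''(\cU_1+\theta W)(W,W)\,d\theta.
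\]
Here $F$ is a quadratic form, with smooth coefficients, in the derivatives of $W$ of order at most two. Its boundary component involves only the interface component of $W$. After at most eight differentiations, each product has one factor of order at most six, and the other factor has order at most ten. Therefore \eqref{tame} with $m=7$ yields
\[
\nn{W(t)}_6^2\leq C\int_0^t\nn F_8^2\leq C\|W\|_{C^{10}}^2\int_0^t\nn W_6^2.
\]
Gr\"onwall's inequality gives $W=0$.\qed

\subsection{Proof of Theorem \ref{thm:stab}}
Apply Proposition \ref{prop:corr} at $(\eps_*,\cU_*)$, and put $\ell:=\ell_0+2$ and $k:=m+\ell$. Let $W_j:=\cU_{(j)}-\p_t^j\cU_*|_{t=0}$. Given $\eta'>0$, set
\[
W^a:=\sum_{j\leq k}\frac{t^j}{j!}W_j+\sum_{j>k}\vartheta(t/\tau_j)\frac{t^j}{j!}W_j.
\]
If $\tau_j\to0$ fast enough, the series converges in $\cX$ and $\|W^a\|_{C^k}\leq C\varDelta_k+\eta'$. The state $\cU_*+W^a$ has the Taylor coefficients $\cU_{(j)}$, so $F:=-\FF_\eps(\cU_*+W^a)$ is flat. Since $\FF_{\eps_*}(\cU_*)=0$, and $\FF_\eps$ is of order two and smooth in $\eps^2$,
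\[
\|F\|_{C^{k-2}}\leq C(\varDelta_k+\eta').
\]
For small $\varDelta_k$ and $\eta'$, the state $\cU:=\cU_*+W^a+\cW(\eps,\cU_*+W^a,F)$ is thus a solution on $[0,T]$ with the given data. By \eqref{corr2}, $\|\cU-\cU_*\|_{C^m}\leq C_m(\varDelta_k+\eta')$. By uniqueness, $\cU$ does not depend on $\eta'$, and we let $\eta'\to0$.\qed

\subsection{Proof of Theorem \ref{thm:limit}}
We obtain compatible data for $\eps\neq0$ by starting at a negative time. Using Seeley's operator in $t$, extend $X$ and $\cU_*$ to $[-\tau,T]$. This preserves \eqref{tangent}. For small $\tau$, the extension of $X$ is a reference motion and $(0,\cU_*)$ is admissible. The extension need not solve the equations for $t<0$.

Apply Proposition \ref{prop:corr} at $(0,\cU_*)$ on $[-\tau,T]$, with flatness understood at $t=-\tau$. Choose a smooth function $\vartheta_1(t)$ that vanishes near $-\tau$ and equals $1$ on $[0,T]$. For small $|\eps|$, define
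\[
F^\eps:=-\vartheta_1(t)\big(\FF_\eps(\cU_*)-\FF_0(\cU_*)\big),\qquad\cU^\eps:=\cU_*+\cW(\eps,\cU_*,F^\eps).
\]
Then $\cU^\eps$ is smooth in $\eps$, and $\cU^0=\cU_*$. By \eqref{corr1},
\[
\FF_\eps(\cU^\eps)=\FF_0(\cU_*)=0\qquad\text{on }[0,T].
\]
Both $\FF_\eps$ and $F^\eps$ are even in $\eps$, so the local uniqueness in Proposition \ref{prop:corr} gives $\cU^{-\eps}=\cU^\eps$. The expansion is Taylor's formula at $\eps=0$.\qed

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem{AM} D. M. Ambrose and N. Masmoudi, Well-posedness of 3D vortex sheets with surface tension, \emph{Commun. Math. Sci.} 5 (2007), 391--430.

\bibitem{CFA} R. Caiden, R. P. Fedkiw, and C. Anderson, A numerical method for two-phase flow consisting of separate compressible and incompressible regions, \emph{J. Comput. Phys.} 166 (2001), 1--27.

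\bibitem{CR} I-D. Chang and P. E. Russell, Stability of a liquid layer adjacent to a high-speed gas stream, \emph{Phys. Fluids} 8 (1965), 1018--1026.

\bibitem{CCS} C.-H. A. Cheng, D. Coutand, and S. Shkoller, On the motion of vortex sheets with surface tension in three-dimensional Euler equations with vorticity, \emph{Comm. Pure Appl. Math.} 61 (2008), 1715--1752.

\bibitem{CG} R. M. Colombo and G. Guerra, BV solutions to 1D isentropic Euler equations in the zero Mach number limit, \emph{J. Hyperbolic Differ. Equ.} 13 (2016), 685--718.

\bibitem{CGS} R. M. Colombo, G. Guerra, and V. Schleper, The compressible to incompressible limit of one dimensional Euler equations: the non smooth case, \emph{Arch. Ration. Mech. Anal.} 219 (2016), 701--718.

\bibitem{CS} J.-F. Coulombel and P. Secchi, Nonlinear compressible vortex sheets in two space dimensions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 41 (2008), 85--139.

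\bibitem{De} I. V. Denisova, Evolution of compressible and incompressible fluids separated by a closed interface, \emph{Interfaces Free Bound.} 2 (2000), 283--312.

\bibitem{Ha} R. S. Hamilton, The inverse function theorem of Nash and Moser, \emph{Bull. Amer. Math. Soc. (N.S.)} 7 (1982), 65--222.

\bibitem{Ji} F. Ji, Two-phase free boundary problem for a compressible-incompressible model, arXiv:2612.38502.

\bibitem{NS} J. Neusser and V. Schleper, Numerical schemes for the coupling of compressible and incompressible fluids in several space dimensions, arXiv:1512.03082.

\bibitem{OSY} M. Ohno, Y. Shizuta, and T. Yanagisawa, The initial boundary value problem for linear symmetric hyperbolic systems with boundary characteristic of constant multiplicity, \emph{J. Math. Kyoto Univ.} 35 (1995), 143--210.

\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.

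\bibitem{Se} P. Secchi, The initial boundary value problem for linear symmetric hyperbolic systems with characteristic boundary of constant multiplicity, \emph{Differential Integral Equations} 9 (1996), 671--700.

\bibitem{Sy} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, \emph{Proc. Amer. Math. Soc.} 15 (1964), 625--626.

\bibitem{SZ} J. Shatah and C. Zeng, Local well-posedness for fluid interface problems, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 653--705.

\bibitem{St} B. Stevens, Short-time structural stability of compressible vortex sheets with surface tension, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 603--730.

\bibitem{TW1} Y. Trakhinin and T. Wang, Well-posedness for the free-boundary ideal compressible magnetohydrodynamic equations with surface tension, \emph{Math. Ann.} 383 (2022), 761--808.

\bibitem{TW2} Y. Trakhinin and T. Wang, Well-posedness for moving interfaces with surface tension in ideal compressible MHD, \emph{SIAM J. Math. Anal.} 54 (2022); arXiv:2205.00422.

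\bibitem{Z1} J. Zhang, Well-posedness and incompressible limit of current-vortex sheets with surface tension in compressible ideal MHD, arXiv:2312.11254.

\bibitem{Z2} J. Zhang, On the incompressible limit of current-vortex sheets with or without surface tension, arXiv:2405.00421.
\end{thebibliography}
}
\end{document}
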